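\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\IE}{\mathsf{IE}_1}
\newcommand{\IEm}{\mathsf{IE}_1^-}
\newcommand{\ID}{\mathsf{I}\Delta_0}
\newcommand{\EA}{\mathsf{I}\Delta_0+\mathsf{exp}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\CIC}{\mathsf{CIC}}
\newcommand{\CTQ}{\mathsf{CT_Q}}
\newcommand{\WCTQ}{\mathsf{WCT_Q}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\AUC}{\mathsf{AUC}}
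\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Dec}{\operatorname{\mathsf{Dec}}}
\newcommand{\std}{\operatorname{\mathsf{std}}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Pell}{\mathsf{Pell}}
\newcommand{\Lad}{\mathsf{Lad}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\divs}[1]{\,\overline{\,\cdot\,}\mid #1}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Positive Tennenbaum Theorem]{A Positive Tennenbaum Theorem\\ for a Finite Fragment of Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in constructive type theory with Church's thesis, Hermes and Kirst showed that a non-standard model of Heyting arithmetic cannot fail to contain an element with undecidable divisibility. They asked whether the double negation can be removed. We prove that below every element $e$ of a model there is an element whose divisibility by numerals is decidable if and only if $e$ is standard. This answers their question and removes Markov's principle from all of their versions of Tennenbaum's theorem.

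In place of Heyting arithmetic, the proof needs only a finite theory $\F$ which follows intuitionistically from parameter-free bounded existential induction. For this theory the classical consequences are also new. Every non-standard model of $\F$ has a recursively saturated additive reduct, and neither of its operations is computable. This solves a problem of Wilmers and two problems recorded by D'Aquino. The main tool is a descent on an elliptic curve, carried out inside weak arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

In classical logic, compactness provides every sound first-order theory of arithmetic with a model containing an element above all numerals. Whether such a model can be computable depends on the theory. Shepherdson~\cite{Shepherdson} constructed one for quantifier-free induction, whereas Tennenbaum~\cite{Tennenbaum} showed that there is none for Peano arithmetic. Wilmers~\cite{Wilmers} found that the scheme $\IE$ of induction for bounded existential formulas is already enough:
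\begin{quote}
\textbf{Tennenbaum's Theorem for $\IE$:} The additive reduct of a non-standard model of $\IE$ is recursively saturated and is not computable.
\end{quote}
Wilmers asked whether his theorem holds for some finite fragment of $\IE$ (see~\cite{KayeAbstract}). Two related cases are the parameter-free scheme $\IEm$ and the theory $\forall E_1(\Nat)$ of all true universal closures of bounded existential formulas. D'Aquino~\cite{DAquino} proved Tennenbaum's theorem for both after adding a function symbol $\#$ of superpolynomial growth, and recorded that both cases are open in the usual language. To our knowledge, these three problems have remained open.

A constructive meta-theory raises further questions, because it distinguishes between classically equivalent forms of the theorem. Hermes and Kirst~\cite{HK} studied these forms for models $\M$ of Heyting arithmetic ($\HA$), in type theory with a version $\CTQ$ of Church's thesis. They proved that if $\M$ has a non-standard element, then
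\[
\neg\neg\,\exists d:\M.\ \neg\Dec(\divs d),
\]
where $\divs d$ is the set of standard divisors of $d$. They left open whether this holds without the double negation. To conclude that a model \emph{is} standard, they assume Markov's principle ($\MP$), following McCarty~\cite{McCarty87,McCarty88}.

We treat the classical and the constructive questions together. The usual proofs obtain $d$ by overspill. We instead describe $d$ by a bounded existential formula, so that its properties can be certified by finitely many equations and inequalities. This yields a finite theory $\F$, derivable intuitionistically from $\IEm$ and hence from $\HA$, for which we prove the following:
\begin{itemize}
\item Assuming only $\CTQ$, every model $\M$ of $\F$ satisfies
\[
\forall e:\M\ \exists d\le e.\ \big(\Dec(\divs d)\leftrightarrow \std e\big)
\]
(Theorem~\ref{thm:main}). This answers the question of Hermes and Kirst and eliminates $\MP$ from their results (Corollary~\ref{cor:main}).
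\item Classically, every non-standard model of $\F$ has a recursively saturated additive reduct, and neither its addition nor its multiplication is computable (Theorem~\ref{thm:classical}). This solves the three problems above.
\item In higher-order intuitionistic arithmetic, the weak form of Church's thesis does not suffice to eliminate $\MP$ (Theorem~\ref{thm:glue}).
\end{itemize}
We pass from heights on an elliptic curve of rank one, through Pell equations, to a relation of exponential growth. This mechanism appears in the recent proof of the single-fold Diophantine conjecture~\cite{OpenAI,CantoneOmodeo}. Our task is to obtain a total relation with polynomially bounded witnesses and to verify it in $\IE$.

Sections~\ref{sec:prelim} and~\ref{sec:axioms} fix the meta-theory and the weak theories. Sections~\ref{sec:pell} and~\ref{sec:curve} contain the number theory, and Section~\ref{sec:coding} defines $\F$. The main results are proved in Section~\ref{sec:tennenbaum} and compared with earlier work in Section~\ref{sec:discussion}. A reader interested only in $\HA$ can go from Section~\ref{sec:prelim} directly to Section~\ref{sec:positive}, using Remark~\ref{rem:HA}.

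\section{Preliminaries}\label{sec:prelim}

\subsection{Constructive Type Theory}

As in~\cite{HK}, our constructive results are stated in the calculus of inductive constructions ($\CIC$), with its impredicative universe of propositions. For a predicate $p$, we write $\Dec p$ if there exists a Boolean function deciding it. An inhabited type is \emph{enumerable} if it is a surjective image of $\Nat$, and \emph{discrete} if its equality has a decider. The principle $\MP$ removes double negations from statements $\exists n.\,fn=0$. The principle $\AUC$ of unique choice says that every total functional relation is the graph of a function. Neither is assumed unless mentioned.

The letter $\M$ denotes a Tarski model in $\CIC$, with equality interpreted as equality. We write $\num n$ for numerals and their values, and put
\[
\std e:=\exists n:\Nat.\ \num n=e,\qquad
\divs d:=\lambda n:\Nat.\ \M\vDash\exists z.\ \num n\cdot z=d .
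\]
We write $\M\cong\Nat$ if all elements are standard, and $\M>\Nat$ if $\exists e.\,\neg\std e$. Intuitionistic derivability $\vdash$ is sound for these models. Classical derivability is written $\vdash_c$.

\subsection{Church's Thesis}

\begin{definition}[\cite{HK}]
$\CTQ$ states that for every $f:\Nat\to\Nat$ there is a $\Sigma_1$-formula $\varphi$ such that $\Q\vdash\forall y.\ \varphi(\num n,y)\leftrightarrow\num{fn}=y$ for all $n$, where $\Q$ is Robinson arithmetic. In the weak version $\WCTQ$, the existence of $\varphi$ is doubly negated.
\end{definition}

For $i\in\{0,1\}$, put $\ev(n,t)=i$ if $n\le t$ and the $n$-th Turing machine halts on input $n$ within $t$ steps with output $i$. In all other cases put $\ev(n,t)=2$. The next lemma is the familiar effective inseparability of the two sets enumerated by $\ev$.

\begin{lemma}\label{lem:insep}
Assume $\CTQ$. For every $f:\Nat\to\{0,1\}$ there exist $n,t$ with $\ev(n,t)=fn$.
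\end{lemma}
\begin{proof}
Let $\varphi$ represent $f$. Consider the machine which, on input $x$, searches for a number $y$ and a derivation of $\Q\vdash\varphi(\num x,\num y)$, and outputs $y$. It halts because $y=fx$ has such a derivation. Its output is $fx$ because $\Q$ is sound. Let $n$ be its index, and take $t\ge n$ at least as large as its running time on $n$.
\end{proof}

\subsection{Classical Reasoning}

Sections~\ref{sec:axioms}--\ref{sec:coding}, \ref{sec:segments} and~\ref{sec:limits} use classical mathematics. There $\K$ denotes an ordinary structure, and $m,n$ denote standard numbers unless they occur as variables of a formula. From this classical part we import into $\CIC$ only finitely many first-order derivations and one $\Pi_2$ statement about derivability. The former can be checked in $\CIC$. For the latter we use the following result.

\begin{fact}[Friedman~\cite{Friedman}]\label{fact:friedman}
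Every $\Pi_2$ sentence provable in classical second-order arithmetic is provable in intuitionistic second-order arithmetic, and hence in $\CIC$.
\end{fact}

\section{Axiomatization of Weak Arithmetic}\label{sec:axioms}

We use the signature $(0,S,+,\cdot\,;=,\le)$. In $\HA$, the relation $x\le y$ is defined by $\exists z.\,x+z=y$. Let $\PA^-$ be the usual finite axiomatization of the non-negative parts of discretely ordered commutative rings. It includes trichotomy and $x\le y\to\exists z\le y.\,x+z=y$. It proves intuitionistically that quantifier-free (\emph{open}) formulas satisfy excluded middle, and that $x\le\num n$ implies $x=\num0\lor\dots\lor x=\num n$.

\begin{definition}
The \emph{$E_1$-formulas} are generated from open formulas by $\land$, $\lor$ and bounded existential quantifiers $\exists x\le t$. A \emph{$\forall E_1$-sentence} is the universal closure of an $E_1$-formula. The theory $\IE$ is $\PA^-$ with induction for $E_1$-formulas. In $\IEm$, the induction variable must be the only free variable of the formula.
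\end{definition}

As usual, $\ID$ has induction for all bounded formulas, and $\mathsf{exp}$ asserts that exponentiation is total. All axioms of $\IEm$ are derivable in $\HA$.

The universal closure of an implication between $E_1$-formulas is intuitionistically equivalent over $\PA^-$ to a $\forall E_1$-sentence: pull out the existential quantifiers of the premise and decide the remaining open formula. We use this without comment.

The next lemma combines two known kinds of conservativity, over parameter-free induction~\cite{Kaye} and over intuitionistic logic~\cite{CoquandHofmann}.

\begin{lemma}[Conservativity]\label{lem:cons}
Let $\sigma$ be a $\forall E_1$-sentence.
\begin{enumerate}
\item If $T$ extends $\PA^-$ by $\forall E_1$-sentences and $T\vdash_c\sigma$, then $T\vdash\sigma$.
\item If $\IE\vdash_c\sigma$, then $\IEm\vdash\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the sequent calculus with rules for bounded quantifiers. Express the axioms by initial sequents of $E_1$-formulas, and express induction by the rule
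\[
\frac{\Gamma,\varphi(x)\Rightarrow\varphi(x+1),\Delta}{\Gamma,\varphi(0)\Rightarrow\varphi(t),\Delta}.
\]
By free-cut elimination~\cite[\S1.4]{Buss}, the matrix of $\sigma$ has a derivation containing only $E_1$-formulas. We show that each of its sequents, read as $\bigwedge\Gamma\to\bigvee\Delta$, is intuitionistically derivable. No universal quantifier occurs, and the rules for $\neg$ and $\to$ concern only open formulas, for which excluded middle holds. The other logical rules are intuitionistically sound. This proves~(1).

For (2), consider an application of the induction rule. Write $\bigwedge\Gamma\land\varphi(0)$ as $\exists\vec w.\,\gamma$ with $\gamma$ open, and put $\psi:=\neg\gamma\lor\varphi(x)\lor\bigvee\Delta$. Let $\vec a=a_1,\dots,a_n$ be its free variables other than $x$. Then $\IEm$ derives $\psi(0,\vec a)$ and $\psi(x,\vec a)\to\psi(x+1,\vec a)$. It suffices to derive $\psi(x,\vec a)$.

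Let $D(z,b,x)$ be the formula $z=b^2+x\land x\le 2b$. Parameter-free induction shows that every $z$ has such $b,x\le z$: the successor step passes from $(b,x)$ to $(b,x+1)$ if $x<2b$, and to $(b+1,0)$ otherwise. They are unique, since $b^2\le z<(b+1)^2$. Put
\[
\chi(x,b_0):=\exists b_1,\dots,b_n,\vec a\le b_0.\ \bigwedge_{i=1}^nD(b_{i-1},b_i,a_i)\land\psi(x,\vec a).
\]
We can derive $\chi(0,b)$ and $\chi(x,b)\to\chi(x+1,b)$. The same parameter-free induction therefore gives $\forall z\,\exists b,x\le z.\ D(z,b,x)\land\chi(x,b)$. By uniqueness, $\chi(x,b)$ holds whenever $x\le2b$. Given $x$ and $\vec a$, set $b_n:=x+\sum_i a_i$ and $b_{i-1}:=b_i^2+a_i$. Then $\chi(x,b_0)$ holds, and uniqueness yields $\psi(x,\vec a)$.
\end{proof}

\begin{definition}
The theory $\B$ extends $\PA^-$ by three $\forall E_1$-sentences. They assert division with remainder, the existence of integer square roots, and B\'ezout's identity in the following form: any $a,b>0$ have a common divisor $g=ax-by>0$ with $x\le b$ and $y\le a$.
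\end{definition}

\begin{lemma}[cf.~\cite{Wilmers}]\label{lem:basic}
In a model of $\IE$, every non-empty $E_1$-definable set has a least element, and it has a greatest element if it is bounded. Moreover, $\IE\vdash_c\B$.
\end{lemma}
\begin{proof}
Suppose $\varphi$ holds somewhere in $[0,e]$. The formula $\exists y\le e.\,x\le y\land\varphi(y)$ holds at $x=0$ and fails at $x=e+1$. By induction it holds at some $x$ and fails at $x+1$, and this $x$ is the greatest solution in $[0,e]$. Replacing $y$ by $e-y$ gives the least solution. Quotients and square roots are obtained as greatest elements.

Given $a,b>0$, every $t$ in the ideal $(a,b)$ with $0<t\le a$ can be written as $ax-by$ with $1\le x\le b$, and then $0\le y\le a$. So the ideal has a least positive element. By division with remainder, this element divides $a$ and $b$.
\end{proof}

For $\K\vDash\PA^-$, we write $R$ for the ordered ring $\K\cup-\K$ and $L$ for its field of fractions. If $\K\vDash\B$, then $R$ is a B\'ezout domain, hence integrally closed. Its units are $\pm1$, and $R/nR=\mathbb Z/n\mathbb Z$ for $n\ge1$.

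\section{Pell Equations in Non-standard Models}\label{sec:pell}

We use Pell equations to express that $y$ is at least exponentially larger than $x$.

\begin{definition}
Let $\K\vDash\PA^-$ and $a\ge2$. A \emph{solution to base $a$} is a pair $u<v$ in $\K$ with $u^2+v^2=2auv+1$. It \emph{has index} $b\in R$ if $u\equiv b$ and $v\equiv b+1$ modulo $a-1$. For $b\in\K$, these conditions form an $E_1$-formula $\Pell(a,b,u,v)$. We put
\[
x\prec y:=\exists a,b,u,v\le y.\ x\le b\land b+2\le a\land\Pell(a,b,u,v).
\]
We write $x\prec^my$ if there is a chain $x=x_0\prec\dots\prec x_m=y$.
\end{definition}

Note that $x\prec y$ implies $x<y$, and that $(0,1)$ is a solution of index $0$ to every base.

\begin{lemma}\label{lem:steps}
Let $\K\vDash\PA^-$, and let $(u,v)$ be a solution to base $a$ of index $b$.
\begin{enumerate}
\item The \emph{step up} $(v,2av-u)$ is a solution of index $b+1$.
\item If $u>0$, the \emph{step down} $(2au-v,u)$ is a solution of index $b-1$, and $(2a-1)u<v\le2au$.
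\item We have $u>0$ if $v>1$, and also if $1\le b\le a-2$.
\end{enumerate}
Moreover, $x\prec y$ holds whenever $x$ is standard and $y$ is non-standard. In $\Nat$, the relation $x\prec y$ implies $3^x\le y$.
\end{lemma}
\begin{proof}
The equations and congruences follow by substitution. For (2), the identity $(2au-v)v=u^2-1$ gives $0\le2au-v<u$. For (3), note that $u=0$ forces $v=1$ and $a-1\mid b$. If $x$ is standard, stepping up $x$ times from $(0,1)$ to base $x+2$ gives standard witnesses for $x\prec y$. Finally, a witness for $x\prec y$ in $\Nat$ can be stepped down $x$ times, and each step divides $v$ by more than $3$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\K\vDash\IE$ and $n\ge1$. Suppose that $x\prec y$, $2\le c\le x$ and $nj\le x$. Then there are $u',v'$ with $\Pell(c,j,u',v')$ and $(v')^n\le y$.
\end{lemma}
\begin{proof}
Let $a,b$ be the base and index of a witness for $x\prec y$. We show by induction on $i\le j$ that there are $u,v,u',v'\le y$ with
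\[
\Pell(a,b-ni,u,v),\qquad\Pell(c,i,u',v'),\qquad v\cdot(v')^n\le y .
\]
This is an $E_1$ condition. For $i=0$, take the given witness and $(u',v')=(0,1)$. If $i<j$, then $n\le b-ni\le a-2$, so we can step $(u,v)$ down $n$ times. This divides $v$ by more than $(2a-1)^n\ge(2c)^n$. Stepping $(u',v')$ up once multiplies $(v')^n$ by at most $(2c)^n$, so the inequality is preserved.
\end{proof}

\begin{fact}[Kaye~\cite{Kaye}]\label{fact:kaye}
Every model of $\IE$ which satisfies $\forall a\ge2\ \forall b\ \exists u,v.\ \Pell(a,b,u,v)$ is a model of $\EA$.
\end{fact}

By a standard compactness argument, a chain of fixed finite length is enough for any one consequence of $\EA$.

\begin{lemma}\label{lem:ladder}
Suppose $\EA\vdash_c\forall\vec x\,\exists\vec y.\,\theta$, where $\theta$ is open and $\vec y$ may be empty. For all sufficiently large $m$,
\[
\IE\vdash_c\ k\prec^ml\to\forall\vec x\le k\ \exists\vec y\le l.\ \theta .
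\]
\end{lemma}
\begin{proof}
Otherwise compactness gives $\K\vDash\IE$, an infinite chain $k_0\prec k_1\prec\cdots$, and $\vec x\le k_0$ such that the initial segment $I=\bigcup_i[0,k_i]$ contains no witness $\vec y$.

For $k_i\ge3$, Lemma~\ref{lem:compare} gives a solution to base $k_i$ of index $1$ with $v^2\le k_{i+1}$. By Lemma~\ref{lem:steps} we have $v>k_i$, so $k_i^2\le k_{i+1}$. Thus $I$ is closed under the arithmetic operations. Since bounded formulas are absolute, $I\vDash\IE$. Lemma~\ref{lem:compare} with $n=1$ shows that $I$ satisfies the hypothesis of Fact~\ref{fact:kaye}. Hence $I\vDash\EA$, and $I$ does contain a witness.
\end{proof}

To apply Lemma~\ref{lem:ladder} below a non-standard element $e$, we need an element $k\prec e$ together with an existential certificate that $k$ is still non-standard. The next section provides one.

\section{Heights on an Elliptic Curve}\label{sec:curve}

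Throughout this section, $\K$ is a model of $\B$. We work with the curve and the point
\[
C:\ y^2=x^3-25x,\qquad P=(-4,6).
\]
The point $P$ has infinite order by the Nagell--Lutz theorem, since $3$ does not divide the discriminant. Over $\Rat$, the height of $nP$ grows like $c^{n^2}$, while the quotient of consecutive heights grows like $c^{2n}$. We show that enough of this relationship survives over $L$.

\subsection{The Parallelogram Law}

Let $G$ be the quotient of the multiplicative group $L_{>0}$ by the subgroup of elements lying between $1/n$ and $n$ for some standard $n\ge1$. We write $G$ additively and denote the quotient map by $\ell$. Then $G$ is an ordered abelian group, and $\ell(x+y)=\max(\ell x,\ell y)$. The inequality $\ell x<\ell y$ means that $nx<y$ for all standard $n$. A positive $x\in\K$ is standard exactly when $\ell x=0$.

Every point of a projective space over $L$ has coordinates in $R$ which generate the unit ideal, and they are unique up to sign. Its \emph{height} $H$ is the largest absolute value of these coordinates. For $X\in C(L)$, let $H(X)$ be the height of its $x$-coordinate $[a:b]$, where the neutral element $O$ has $x$-coordinate $[1:0]$. Put $h:=\ell\circ H$. Note that $h$ vanishes on $C(\Rat)$.

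\begin{lemma}\label{lem:parallelogram}
$h(X+Y)+h(X-Y)=2h(X)+2h(Y)$ for all $X,Y\in C(L)$.
\end{lemma}
\begin{proof}
We adapt the proof of~\cite[VIII.6.2]{Silverman}. If $X,Y$ have reduced $x$-coordinates $[a:b]$ and $[a':b']$, put $s(X,Y):=[bb':ab'+a'b:aa']$. The addition formulas give $s(X+Y,X-Y)=\gamma(s(X,Y))$, where
\[
\gamma[t:u:v]=[u^2-4tv:\ 2u(v-25t):\ (v+25t)^2].
\]
This is an identity of morphisms over $\Rat$, so it holds on $L$-points.

The coordinates of $s(X,Y)$ are the coefficients of $(bT+a)(b'T+a')$. They generate the unit ideal, because this product is non-zero modulo every maximal ideal. Their largest absolute value lies between $\frac12H(X)H(Y)$ and $2H(X)H(Y)$. Hence $h(s(X,Y))=h(X)+h(Y)$.

It remains to show that $\gamma$ doubles $h$. Its components $\gamma_j$ have no common projective zero. By the Nullstellensatz there are standard $c,n>0$ such that $ct^n$, $cu^n$ and $cv^n$ are combinations of the $\gamma_j$ whose coefficients are integer forms of degree $n-2$. Let $[t:u:v]$ be reduced, of height $z$. These identities show that the greatest common divisor of the values $\gamma_j$ divides $c$, so it is standard. They also show that $\max_j|\gamma_j|$ is at least a positive rational multiple of $z^2$. It is at most a standard multiple of $z^2$, since the $\gamma_j$ are quadratic forms.
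\end{proof}

As $G$ is torsion-free, the parallelogram law implies in the usual way that $h(nX)=n^2h(X)$ and that
\[
\beta(X,Y):=h(X+Y)-h(X)-h(Y)
\]
is additive in each argument.

\begin{definition}
For $X\in C(L)$, put $\displaystyle\rho(X):=\left\lfloor\frac{H(X+P)+H(X-P)}{H(X)}\right\rfloor$.
\end{definition}

\begin{lemma}\label{lem:ratio}
Let $H(X)$ be non-standard, let $X_0\in C(\Rat)$, and let $n$ be standard. Then
\[
n\,|\beta(X,X_0)|<h(X),\qquad \ell(\rho(X)+2)=|\beta(X,P)|,\qquad(\rho(X)+2)^n<H(X).
\]
\end{lemma}
\begin{proof}
For every standard $m$ we have $0\le h(X\pm mX_0)=h(X)\pm m\beta(X,X_0)$. Since $h(X)>0$, this gives the first claim. The fraction defining $\rho(X)$ has $\ell$-value $\max(\beta(X,P),-\beta(X,P))\ge0$. Rounding and adding $2$ does not change this value, which gives the second claim. The third follows from the first two.
\end{proof}

\begin{lemma}\label{lem:eta}
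There is an $E_1$-formula $\eta(z,r)$ which, in every model of $\B$, holds exactly when some $X\in C(L)\setminus\{O,\pm P\}$ has $H(X)=z$ and $\rho(X)=r$.
\end{lemma}
\begin{proof}
Such a point has the form $(a/b,w/b^2)$, where $a,b,w\in R$, the elements $a$ and $b>0$ are coprime, $a\ne-4b$, and $w^2=ab(a^2-25b^2)$. The $x$-coordinates of $X\pm P$ are quotients of fixed integer polynomials in $a,b,w$. The formula asserts the existence of $a,b,w$, of the reduced forms of these two quotients, and of B\'ezout coefficients certifying that all three fractions are reduced. The conditions on $z$ and $r$ are then open. All witnesses can be bounded in absolute value by a fixed polynomial in $z$, and their signs are handled by a finite disjunction.
\end{proof}

\subsection{Descent}

\begin{lemma}[Weak Mordell--Weil]\label{lem:mw}
$C(L)=2C(L)+C(\Rat)$, and $C(L)/2C(L)$ has at most $8$ elements.
\end{lemma}
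\begin{proof}
Consider the map $\delta:C(L)\to(L^\times/L^{\times2})^2$ of complete $2$-descent. It is given by $\delta(x,y)=(x,x+5)$ for $x\ne0,-5$, and by
\[
\delta(O)=(1,1),\qquad\delta(0,0)=(-1,5),\qquad\delta(-5,0)=(-5,2).
\]
Over any field of characteristic zero, it is a homomorphism whose kernel consists of the doubles (see~\cite[X.1]{Silverman} and~\cite[Ch.~IV]{Knapp}).

If $u,v\in R$ are coprime and $uv=w^2$, then $(u,w)^2=(u)$ as ideals, so $u$ is a square up to sign. It follows that whenever $uv$ is a non-zero square, $u$ is $\pm\gcd(u,v)$ times a square.

Now let $y\neq0$, and write $x=a/b$ in lowest terms with $b>0$. Then $ab(a-5b)(a+5b)$ is a non-zero square. The greatest common divisors of $b$, $a$ and $a+5b$ with the products of the other three factors divide $1$, $25$ and $50$, respectively. Also $x>-5$, because $y^2>0$. Hence $b$ is a square, and the image of $\delta$ lies in the group
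\[
V=\{\pm1,\pm5\}\times\{1,2,5,10\}.
\]
The values $\delta(P)=(-1,1)$, $\delta(0,0)=(-1,5)$ and $\delta(5,0)=(5,10)$ generate a subgroup $V_0$ with at most $8$ elements, and $V=V_0\cup(1,2)V_0$.

It remains to exclude the value $(1,2)$. It is not taken at a $2$-torsion point. At any other point it would give $a=s^2$, $b=t^2$ and $2(s^2+5t^2)=w^2$ with $s,t,w\in R$. Since $2$ is not a square modulo $5$, both $s$ and $w$ are divisible by $5$. Then so is $t$, which contradicts the coprimality of $a$ and $b$. So the image of $\delta$ is $V_0$.
\end{proof}

\begin{lemma}\label{lem:standard}
There is a number $m_1$ such that $\Nat\vDash\forall z,r.\ \eta(z,r)\land r\prec z\to z\le m_1$.
\end{lemma}
\begin{proof}
By the Mordell--Weil theorem and Lemma~\ref{lem:mw} for $\K=\Nat$, the group $C(\Rat)$ has rank at most one, as it has four $2$-torsion points. So its rank is one. The canonical height, suitably scaled, is a positive definite quadratic form $\hat h$ on $C(\Rat)\otimes\mathbb R$ with $\log H=\hat h+O(1)$~\cite[VIII.9]{Silverman}. In rank one, one of the two signs gives
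\[
\hat h(X\pm P)=\Big(\sqrt{\hat h(X)}+\sqrt{\hat h(P)}\Big)^2 .
\]
Thus $\log(\rho(X)+2)\ge2\sqrt{\hat h(X)\hat h(P)}-O(1)$. So there is a constant $c$ such that $\eta(z,r)$ implies $\log z\le c\log^2(r+2)$. On the other hand, $r\prec z$ implies $r\log3\le\log z$. Together these inequalities bound $r$, and hence $z$.
\end{proof}

The central step is that this true sentence is provable in $\IE$.

\begin{lemma}[Descent]\label{lem:descent}
$\IE$ classically proves the sentence
\begin{equation}\tag{D}
\forall z,r.\ \eta(z,r)\land r\prec z\to z\le\num{m_1}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose (D) fails in $\K\vDash\IE$. By Lemmas~\ref{lem:basic} and~\ref{lem:eta}, there is a point $X\notin\{O,\pm P\}$ of least height subject to $H(X)>m_1$ and $\rho(X)\prec H(X)$. Its height is non-standard by Lemma~\ref{lem:standard}.

Write $X=2Y+X_0$ with $X_0\in C(\Rat)$. Lemma~\ref{lem:ratio} gives $4h(Y)=h(X)-\beta(X,X_0)>0$, so $H(Y)$ is non-standard. We have
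\[
h(X)=4h(Y)+2\beta(Y,X_0),\qquad\beta(X,P)=2\beta(Y,P).
\]
By Lemma~\ref{lem:ratio} again, $3h(Y)<h(X)<5h(Y)$. Hence
\[
H(Y)<H(X)<H(Y)^5 .
\]
We show that $\rho(Y)\prec H(Y)$, which contradicts the minimality of $H(X)$.

If $\beta(Y,P)=0$, then $\rho(Y)$ is standard and Lemma~\ref{lem:steps} applies. Otherwise put $c:=\rho(Y)+2$. Then $\ell(\rho(X)+2)=2\ell c>\ell c$, so $5c\le\rho(X)$. Apply Lemma~\ref{lem:compare} to $\rho(X)\prec H(X)$ with $n=5$. It gives $u,v$ with $\Pell(c,\rho(Y),u,v)$ and $v^5\le H(X)$, so $v<H(Y)$. Since also $c<H(Y)$, this solution witnesses $\rho(Y)\prec H(Y)$.
\end{proof}

\subsection{Certified Small Elements}

\begin{definition}
Let $\Lambda(e,k)$ be the $E_1$-formula
\begin{align*}
k\prec e\ \land\ \exists z,r,u,v\le e.\ \ &\eta(z,r)\land e\le z^5\\
&\land\Pell(r+2,k,u,v)\land v\le z<2(r+2)v .
\end{align*}
\end{definition}

\begin{lemma}[Existence]\label{lem:exists}
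If $\K\vDash\IE$ and $e$ is non-standard, then $\Lambda(e,k)$ holds for some $k$.
\end{lemma}
\begin{proof}
Take the greatest $z\le e$ such that $\eta(z,r)$ holds for some $r\le e$, and let $X$ be a corresponding point. As $C(\Rat)$ is infinite, $z$ is non-standard. From $h(2X)=4h(X)$ we get $z<H(2X)<z^5$. Since $\rho(2X)<H(2X)$, the maximality of $z$ gives $e<H(2X)<z^5$.

Put $a:=r+2$, so that $a<z$. Take the greatest $v\le z$ such that $\Pell(a,k,u,v)$ holds for some $k\le r$ and $u\le v$. The step up has index $k+1$, which we may replace by $0$ if $k=r$. By maximality, $z<2av-u\le2av$. The same solution witnesses $k\prec e$.
\end{proof}

The soundness of this certificate requires no induction.

\begin{lemma}[Soundness]\label{lem:sound}
Let $\K\vDash\B+\mathrm{(D)}$, let $e$ be non-standard, and suppose $\Lambda(e,k)$. Then $k$ is non-standard. Moreover, some non-standard $a$ satisfies $a^n<e$ for all standard $n$.
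\end{lemma}
\begin{proof}
Take witnesses $z,r,u,v$ and put $a:=r+2$. Since $e\le z^5$, the element $z$ is non-standard, so (D) gives $r\not\prec z$. In particular $a$ is non-standard. By Lemma~\ref{lem:ratio}, $a^n<z\le e$ for all standard $n$. Since $z<2av$, we also have $v>(2a)^n$ for all standard $n$.

Suppose $k$ is standard. A step down divides $v$ by at most $2a$, so we can step down $k+1$ times. We reach a solution below $z$ of index $-1$, and $-1\equiv r$ modulo $a-1$. This solution witnesses $r\prec z$, a contradiction.
\end{proof}

\section{Coding in a Finite Fragment}\label{sec:coding}

We now fix finitely many elementary functions and finitely many open \emph{laws} about them. The theory $\F$ will provide these functions on a small interval.

The first functions are $\ev$, the enumeration $\pi(n)=\pi_n$ of the primes, and
\[
g(x):=\prod\{\pi_n : n\le x,\ \ev(n,x)=0\},\qquad q(n,x):=\lfloor g(x)/\pi_n\rfloor .
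\]
Their laws are
\begin{align}
t\le x\land\ev(n,t)=0&\ \to\ g(x)=\pi(n)\,q(n,x),\tag{L1}\\
t\le x\land\ev(n,t)=1&\ \to\ \pi(n)\,q(n,x)<g(x)<\pi(n)\,(q(n,x)+1).\tag{L2}
\end{align}

The remaining functions form the usual truth definition for bounded formulas~\cite[V.5]{HajekPudlak}. They are needed only in Section~\ref{sec:segments}. We use de Bruijn indices, and code both assignments and syntax by the polynomial pairing $\pr xy=(x+y)^2+x$. Let $\val(\tau,s)$ be the value of the term $\tau$ under the assignment $s$, and let $\tr(\varphi,s)$ be the truth value of the bounded formula $\varphi$. Let $\mu(\varphi,s,b)$ be the least $x\le b$ with $\tr(\varphi,\pr xs)=1$, or $b$ if there is none. Ill-formed codes are treated by the same recursion, with default value $0$. The laws are the recursion equations for variables, function symbols, atomic formulas and connectives, together with
\begin{gather}
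\tr(\exists_{\le\tau}\varphi,s)=\tr(\varphi,\pr{\mu(\varphi,s,\val(\tau,s))}s),\qquad\mu(\varphi,s,b)\le b,\tag{L3}\\
x\le b\land\tr(\varphi,\pr xs)=1\ \to\ \mu(\varphi,s,b)\le x\land\tr(\varphi,\pr{\mu(\varphi,s,b)}s)=1.\tag{L4}
\end{gather}
With their natural $\Sigma_1$ definitions, all these functions are provably total in $\EA$, and all the laws are provable there.

\begin{fact}[Gaifman and Dimitracopoulos~\cite{GD}]
Every $\Sigma_1$-formula is equivalent in $\EA$ to an existential formula.
\end{fact}

For each of our functions $f$, choose an open formula $\delta_f$ such that $f(\vec x)=y$ is provably equivalent to $\exists\vec w.\,\delta_f(\vec x,y,\vec w)$. Each law then becomes a universal sentence of the basic signature: working from the inside out, replace each subterm $f(\vec t\,)$ by a new variable $y$ and add the premise $\delta_f(\vec t,y,\vec w)$ with new variables $\vec w$. Let $U$ consist of these sentences and the universal sentences stating that each $\delta_f$ determines $y$ from $\vec x$.

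By Lemma~\ref{lem:ladder}, we can fix $m_2\ge1$ such that, provably in $\IE$, the condition $k\prec^{m_2}l\prec^{m_2}e$ implies:
\begin{enumerate}
\item[(a)] $\forall\vec x\le k\ \exists y,\vec w\le l.\ \delta_f(\vec x,y,\vec w)$ for each of our functions $f$;
\item[(b)] the sentences of $U$ hold for all values of their variables up to $l$.
\end{enumerate}
Write $f^l(\vec x)=y$ for the $E_1$-formula $y\le l\land\exists\vec w\le l.\,\delta_f(\vec x,y,\vec w)$. Under (a) and (b), each $f^l$ is a total function on arguments up to $k$. These functions satisfy every instance of a law in which the variables, and the arguments of the new function symbols, are at most $k$. If $k$ is non-standard, then $f^l$ agrees with $f$ on standard arguments, because the standard witnesses lie below $l$.

Let $\Lad(k,l,e)$ be the $E_1$-formula stating that a chain of $m_2$ steps of $\Lambda$ leads from $e$ to $l$, and another from $l$ to $k$. It implies $k\prec^{m_2}l\prec^{m_2}e$. By Lemmas~\ref{lem:descent}, \ref{lem:exists} and~\ref{lem:sound}, every non-standard $e$ in a model of $\IE$ has such $k$ and $l$. By compactness, there is a standard $m_3$ such that $\IE$ proves this for all $e>m_3$.

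\begin{definition}\label{def:F}
The finite theory $\F$ consists of $\B$, the sentence (D), and the universal closures of
\[
e\le\num{m_3}\ \lor\ \exists k,l\le e.\ \Lad(k,l,e),\qquad\quad
\Lad(k,l,e)\to\mathrm{(a)}\land\mathrm{(b)},
\]
all written as $\forall E_1$-sentences.
\end{definition}

\begin{lemma}\label{lem:F}
Every axiom of $\F$ is true in $\Nat$ and is intuitionistically derivable in $\IEm$, hence in $\HA$.
\end{lemma}
\begin{proof}
We have shown that these axioms are classical theorems of $\IE$. Apply Lemma~\ref{lem:cons}(2).
\end{proof}

Put $\Theta(e,d):=\exists k,l\le e.\ \Lad(k,l,e)\land g^l(k)=d$. The axioms of $\F$ directly give
\begin{equation}\label{eq:total}
\F\vdash\forall e.\ e\le\num{m_3}\lor\exists d\le e.\ \Theta(e,d).
\end{equation}

\begin{lemma}[Coding]\label{lem:coding}
The following is provable in $\CIC$. For all $n,t$ there is an $m$ such that
\begin{enumerate}
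\item if $\ev(n,t)=0$, then $\F\vdash\forall e,d.\ \Theta(e,d)\land\num m<e\to\num{\pi_n}\mid d$;
\item if $\ev(n,t)=1$, then $\F\vdash\forall e,d.\ \Theta(e,d)\land\num m<e\to\neg\,\num{\pi_n}\mid d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first argue classically. Let $\K\vDash\F$ be countable, let $e$ be non-standard, and let $k,l$ witness $\Theta(e,d)$. By Lemma~\ref{lem:sound}, $k$ is non-standard. So $t\le k$, and $\ev^l(n,t)$ and $\pi^l(n)$ have their standard values. The laws (L1) and (L2) with $x=k$ give the required conclusion about $d$.

By compactness and completeness, the implication is classically derivable from $\F$ for some $m$. Divisibility by $\num{\pi_n}$ is equivalent to an $E_1$-formula, so Lemma~\ref{lem:cons}(1) gives an intuitionistic derivation.

For the fixed $\F$ and $\Theta$, the lemma is a $\Pi_2$ statement. Its proof uses only cut elimination, completeness for countable languages, and the algebra of countable rings behind Lemma~\ref{lem:sound}. It is therefore a proof in second-order arithmetic, and Fact~\ref{fact:friedman} applies.
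\end{proof}

\section{Tennenbaum's Theorem}\label{sec:tennenbaum}

\subsection{Via Effective Inseparability}\label{sec:positive}

In this subsection we work in $\CIC$. The idea is that a decider for the divisors of $d$ yields a halting computation, and this computation yields a numerical bound on $e$.

\begin{theorem}\label{thm:main}
Assume $\CTQ$, and let $\M$ be a model of $\F$, for instance a model of $\HA$. For every $e:\M$ there exists $d\le e$ such that
\[
\Dec(\divs d)\ \leftrightarrow\ \std e .
\]
\end{theorem}
\begin{proof}
We apply soundness to~\eqref{eq:total}. If $e\le\num{m_3}$, then $e$ is standard and $d=0$ works. Otherwise we obtain $d\le e$ with $\M\vDash\Theta(e,d)$.

If $e$ is standard, then so is $d$. Divisibility of numerals in $\M$ agrees with divisibility in $\Nat$, so $\divs d$ is decidable.

Conversely, a decider for $\divs d$ gives a function $f:\Nat\to\{0,1\}$ with
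\[
fn=1\ \leftrightarrow\ \M\vDash\num{\pi_n}\mid d .
\]
By Lemma~\ref{lem:insep}, there are $n,t$ with $\ev(n,t)=fn$. Let $m$ be given by Lemma~\ref{lem:coding}. By trichotomy, $\num m<e$ or $e\le\num m$. Suppose $\num m<e$. If $fn=0$, the coding lemma gives $\num{\pi_n}\mid d$, so $fn=1$. If $fn=1$, it gives $\neg\,\num{\pi_n}\mid d$, so $fn\ne1$. Hence $e\le\num m$, and $e$ is standard.
\end{proof}

\begin{corollary}\label{cor:main}
Assume $\CTQ$, and let $\M\vDash\F$.
\begin{enumerate}
\item If $\M>\Nat$, then $\exists d:\M.\ \neg\Dec(\divs d)$.
\item $\M\cong\Nat$ if and only if $\forall d:\M.\ \Dec(\divs d)$.
\item If $\M$ is enumerable and discrete, then $\M\cong\Nat$.
\item If $\AUC$ holds, then $\M\cong\Nat$. That is, $\F$ and $\HA$ are categorical.
\end{enumerate}
\end{corollary}
\begin{proof}
Claims (1) and (2) are immediate from Theorem~\ref{thm:main}. For the other two we verify the condition in (2), as in~\cite{HK}. For $n>0$, division with remainder gives a unique $r<n$ such that $d=\num nz+\num r$ for some $z$, and $\num n\mid d$ holds exactly when $r=0$. For $n=0$, it holds exactly when $d=0$. If $\M$ is enumerable and discrete, a search through pairs of natural numbers computes $r$, since the search is known to succeed. In general, we have shown that $\num n\mid d\lor\neg\,\num n\mid d$ for every $n$, and $\AUC$ turns this into a decider.
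\end{proof}

\begin{remark}\label{rem:HA}
For models of $\HA$, the corollary needs no elliptic curves. The function $g$ from Section~\ref{sec:coding} is provably total in $\HA$, and (L1) and (L2) are provable there. The proof of Theorem~\ref{thm:main} then works with $d=g(e)$ and $m=t$, apart from the bound $d\le e$.
\end{remark}

\begin{remark}\label{rem:weak}
Under $\WCTQ$, the conclusion of Lemma~\ref{lem:insep} holds behind a double negation, and the same proof gives $\Dec(\divs d)\to\neg\neg\std e$. So Corollary~\ref{cor:main}(1) needs only $\WCTQ$. Claims (3) and (4) follow from $\WCTQ+\MP$, since the models in question are discrete.
\end{remark}

\subsection{Via Initial Segments}\label{sec:segments}

We return to classical mathematics. By a \emph{segment} of $\K$ we mean an initial segment which contains a non-standard element and is closed under addition and multiplication. We allow $\K$ itself.

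\begin{theorem}\label{thm:segment}
Below every non-standard element of a model $\K\vDash\F$ there is a segment satisfying $\ID$.
\end{theorem}
\begin{proof}
Given a non-standard $e$, choose $k,l$ with $\Lad(k,l,e)$. By Lemma~\ref{lem:sound}, $k$ is non-standard. So $\Lambda(k,k')$ holds for some $k'$, and the same lemma gives a non-standard $a$ all of whose standard powers lie below $k$. Let $J:=\bigcup_n[0,a^n]$.

The segment $J$ is closed under pairing. Let $s$ range over codes of standard-length lists of elements of $J$ which cover the relevant free variables. By induction on standard terms, $\val^l(\tau,s)$ is the actual value of $\tau$, and so lies in $J$. By induction on standard bounded formulas, $\tr^l(\varphi,s)=1$ exactly when $s$ satisfies $\varphi$ in $J$. The quantifier case uses (L3) and (L4). All arguments occurring in these inductions lie in $J$, hence below $k$, so the laws apply.

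By (L4), the function $\mu^l$ now provides a least element for every non-empty subset of $J$ defined by a bounded formula with parameters. Hence $J\vDash\ID$.
\end{proof}

\begin{fact}\label{fact:delta0}
Let $J$ be a non-standard model of $\ID$. Then $(J,+)$ is recursively saturated~\cite{CMW,Wilmers}. If $J$ is countable, it has a segment satisfying $\PA$~\cite{McAloon}.
\end{fact}

To transfer saturation from a segment to the whole model, we use the standard analysis of types in Presburger arithmetic. By division with remainder, $(\K,+)$ is a model of that theory. By quantifier elimination, $(J,+)$ is an elementary substructure for every segment $J$. Moreover, tuples $\vec a$ and $\vec a'$ have the same type, written $\vec a\equiv\vec a'$, exactly when the following conditions hold:
\begin{itemize}
\item corresponding entries are congruent modulo every standard $n\ge1$;
\item $(1,\vec a)\mapsto(1,\vec a')$ induces an order isomorphism of the $\Rat$-linear spans in $L$.
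\end{itemize}

\begin{lemma}\label{lem:forth}
Let $J$ be a segment of $\K\vDash\F$. If $\vec a,b\in\K$ and $\vec a'\in J$ satisfy $\vec a\equiv\vec a'$, then there is $b'\in J$ with $(\vec a,b)\equiv(\vec a',b')$.
\end{lemma}
\begin{proof}
Let $w\mapsto w'$ be the isomorphism between the spans $V$ and $V'$. It preserves comparisons between the values $\ell|w|$. If $b\in V$, its image lies in $R$ by the congruence conditions, hence in $J$, and we are done.

Assume $b\notin V$. Elements with distinct $\ell$-values are linearly independent over $\Rat$, so only finitely many values occur on $V+\Rat b$. Choose $v\in V$ such that $y:=b-v$ has least value $\ell|y|$. A standard multiple of $y$ lies in $R$ and $y\notin\Rat$, so $\ell|y|>0$. By minimality,
\begin{equation}\label{eq:indep}
\ell|w+ry|=\max(\ell|w|,\ell|y|)\qquad(w\in V\setminus\{0\},\ r\in\Rat\setminus\{0\}).
\end{equation}
We choose $y'\in L$ with the same sign as $y$, distinguishing two cases.
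\begin{enumerate}
\item If $\ell|y|=\ell u$ for some positive $u\in V$, put $y':=yu'/u$.
\item Otherwise $\ell|y|$ lies in a gap of the finite set of values on $V$, or above that set. Choose $\ell|y'|$ in the corresponding position for $V'$. In a gap, use the integer square root of the product of representatives in $\K$ of the two neighbouring values. At the top, multiply a representative of the largest value by a non-standard element of $J$.
\end{enumerate}
In both cases $\ell|y'|>0$, and $|y'|$ is bounded by an element of $J$.

Let $y''$ be any element for which $(y''-y')/y'$ is infinitesimal. We claim that $w+ry$ and $w'+ry''$ have the same sign for all $w\in V$ and $r\in\Rat$. We may assume $w,r\neq0$. In case (2), corresponding summands dominate. In case (1), the quotients $(w+ry)/u$ and $(w'+ry'')/u'$ have the same standard part in $\mathbb R\cup\{\pm\infty\}$, and it is non-zero by~\eqref{eq:indep}.

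By Theorem~\ref{thm:segment}, some segment below $\sqrt{|y'|}$ satisfies $\ID$. By overspill, it contains an element $N>0$ divisible by every standard $n\ge1$. Choose $b'\in R$ within distance $N$ of $v'+y'$ and congruent to $b$ modulo $N$. The claim applies to $y'':=b'-v'$, so $b\mapsto b'$ extends the order isomorphism. In particular $0\le b'\le|v'|+2|y'|$, so $b'\in J$ and $(\vec a,b)\equiv(\vec a',b')$.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $\K$ be a non-standard model of the finite theory $\F$. In particular, $\K$ may be any non-standard model of $\IEm$ or of $\forall E_1(\Nat)$.
\begin{enumerate}
\item $(\K,+)$ is a recursively saturated model of Presburger arithmetic.
\item If the domain of $\K$ is $\Nat$, then neither its addition nor its multiplication is computable.
\end{enumerate}
\end{theorem}
\begin{proof}
Both named theories prove $\F$, by Lemma~\ref{lem:F}. Let $J\vDash\ID$ be a segment of $\K$.

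(1) Let $p(x,\vec a)$ be a recursive type which is finitely satisfiable in $(\K,+)$. Repeated use of Lemma~\ref{lem:forth} gives $\vec a'\in J$ with $\vec a'\equiv\vec a$. Then $p(x,\vec a')$ is finitely satisfiable in $(J,+)$, and by Fact~\ref{fact:delta0} it is realized by some $b'\in J$. Lemma~\ref{lem:forth} for the segment $\K$ gives $b$ with $(\vec a,b)\equiv(\vec a',b')$. This $b$ realizes $p(x,\vec a)$.

(2) By Fact~\ref{fact:delta0}, we may assume $J\vDash\PA$. Compute $d:=g(e)$ and $2^d$ in $J$ for some non-standard $e\in J$. The set $\{n:\pi_n\mid d\}$ separates the two effectively inseparable sets enumerated by $\ev$, so it is not computable.

For standard $n\ge1$, the residue of $d$ modulo $n$ is the unique $i<n$ for which $d=nz+i$ is solvable in $\K$. It is also the unique $i<n$ for which $2^d=2^iz^n$ is solvable in $\K$. Indeed, any solution $z$ lies in $J$, where both statements follow from $\PA$. Given finitely many constants, the first equation can be tested using addition alone, and the second using multiplication alone. So either operation would compute the residues of $d$ by search.
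\end{proof}

\subsection{Limits of the Theorem}\label{sec:limits}

Among the usual weak induction schemes, $\IEm$ cannot be replaced by its neighbours. Open induction has computable non-standard models~\cite{Shepherdson}. So does parameter-free bounded \emph{universal} induction, which holds in the non-negative part of $\mathbb Z[T]$ with $T$ infinite. To see this, suppose that the premises of an instance hold there. They then hold in $\Nat$, so its conclusion is a true universal sentence. Such sentences hold in this structure, because it embeds into a model of true arithmetic.

In the meta-theory, the removal of $\MP$ relies on the full strength of $\CTQ$.

\begin{theorem}\label{thm:glue}
Higher-order intuitionistic arithmetic with $\AUC$ and $\WCTQ$ does not prove that every model of $\HA$ is standard.
\end{theorem}
\begin{proof}
We use Artin gluing~\cite{Wraith} over the effective topos $\Eff$, in which Church's thesis holds~\cite{Hyland}. For a functor $\Phi:\Eff\to\mathsf{Set}$ preserving finite limits, the triples $(S,Y,S\to\Phi Y)$ form a topos $\mathsf{Gl}(\Phi)$. The projection to $\Eff$ is logical, and the natural numbers object has components $\Nat$ and $N$, where $N$ is that of $\Eff$. Subobjects are compatible pairs of subobjects. On first components, $\land$, $\lor$ and $\exists$ are computed in $\mathsf{Set}$. The operations $\to$ and $\forall$ are computed in $\mathsf{Set}$ and then restricted to the elements mapped into $\Phi$ of the second component.

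Let $\Gamma$ be the global sections functor, so that $\Gamma N=\Nat$. Let ${}^*(-)$ be the ultrapower by a non-principal ultrafilter on $\Nat$, and put $\Phi Y:={}^*(\Gamma Y)$. Since $\Phi0=\emptyset$, every sentence true in $\Eff$ holds in $\mathsf{Gl}(\Phi)$ behind a double negation. So $\WCTQ$ holds there. Unique choice holds in every topos.

Consider $\M:=({}^*\Nat,N,\mathrm{id})$ with componentwise operations. Suppose that an arithmetical formula defines the pair $(S,Y)$ over the natural numbers object $(\Nat,N,\mathrm{id})$ of $\mathsf{Gl}(\Gamma)$. Then it defines $({}^*S,Y)$ over $\M$. This follows by induction from the description above, because ultrapowers commute with Boolean operations and projections. Hence $\M$ satisfies each axiom of $\HA$. The internally quantified statement $\M\vDash\HA$ follows as well: it holds in the second component, and the first component has only standard codes of axioms.

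Finally, the numeral map into $\M$ has first component $\Nat\to{}^*\Nat$, which is not surjective. So $\forall e.\,\std e$ is not valid in $\mathsf{Gl}(\Phi)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{General Remarks}

The table compares the results of~\cite{HK} with Corollary~\ref{cor:main}. Both columns assume $\CTQ$.

\begin{center}
\begin{tabular}{l|c|c}
\hline
Statement & \cite{HK}, for $\HA$ & Here, for $\F$\\ \hline
$\M>\Nat\to\exists d.\,\neg\Dec(\divs d)$ & only with $\neg\neg\exists$ & holds\\
$\M$ enumerable and discrete $\to\M\cong\Nat$ & assuming $\MP$ & holds\\
$\M\cong\Nat$ & assuming $\MP$, $\AUC$ & assuming $\AUC$\\ \hline
\end{tabular}
\end{center}

The improvements have two separate sources. The double negation and $\MP$ disappear because we code a decidable approximation to the inseparable sets and use their inseparability to produce a bound. The reduction from $\HA$ to $\F$ comes from the formula $\Lambda$. Induction is needed to find its witnesses and to prove (D), but finitely many $\forall E_1$-sentences suffice to use them.

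Unlike those of~\cite{HK}, our proofs are not mechanized. We have also not computed the constants $m_1,m_2,m_3$ in the definition of $\F$.

\subsection{Related Work}

The categoricity of $\HA$ under a weak Church's thesis and $\MP$ is due to McCarty~\cite{McCarty87,McCarty88}. Plisko~\cite{Plisko} gave another constructive treatment of Tennenbaum's theorem. Van den Berg and van Oosten~\cite{BergOosten} proved categoricity for intuitionistic $\Sigma_1$-induction in the effective topos, where $\MP$ holds. Our type-theoretic setting and the formulation by divisibility are those of Hermes and Kirst~\cite{HK}. That Church's thesis can supply particular instances of $\MP$ is known from Ishihara's work on the weak Markov principle~\cite{Ishihara}.

On the classical side, Tennenbaum's theorem was extended to $\ID$ by McAloon~\cite{McAloon} and to $\IE$ by Wilmers~\cite{Wilmers}. The use of Pell equations in $\IE$ is due to Kaye~\cite{Kaye}, who also related the finite fragment problem to Diophantine complexity~\cite{KayeAbstract}. The closest predecessor of Theorem~\ref{thm:classical} is D'Aquino's result for the language with $\#$~\cite{DAquino}. In our proof, the relation between $\rho(X)$ and $H(X)$ supplies the superpolynomial growth which that symbol provides.

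The preprint~\cite{OpenAI} uses elliptic heights to obtain single-fold Diophantine representations. Cantone and Omodeo~\cite{CantoneOmodeo} give a version of that proof which passes from a curve of rank one to growth of order $\exp(c\log^2u)$, and from there to exponentiation by Pell equations. Section~\ref{sec:curve} follows the same route to exponential growth, but uses none of their theorems. What it adds is a total $E_1$ relation and its verification in non-standard models, in particular Lemma~\ref{lem:descent}.

\subsection{Future Work}

The argument of Remark~\ref{rem:HA} is a natural candidate for addition to the Coq development of~\cite{HK}. Mechanizing the result for $\F$ would require explicit versions of Lemmas~\ref{lem:ladder} and~\ref{lem:standard}, which might also lead to a short axiomatization. It would further be of interest to extend Theorem~\ref{thm:glue} from higher-order arithmetic to full $\CIC$, and to determine the exact principle needed for the categoricity of $\HA$.

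\end{document}
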